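# Foams and matrix factorizations give the same $\mathfrak{gl}_N$ link homology functor over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Vaz proved that the rational $\mathfrak{sl}_3$ link homologies defined by foams and by matrix factorizations are isomorphic as projective functors. We construct an integral form of the matrix factorization theory and prove that it is naturally isomorphic to the Robert–Wagner foam theory. This holds for every $N\ge2$ and all exterior colours, equivariantly, with arbitrary coefficients, and with no scalar ambiguity in the cobordism maps. We also show that foams in a disc, with arbitrary boundary orientations, embed fully faithfully in matrix factorizations.

## 1. Introduction

### Previous results

Khovanov and Rozansky [KR] defined $\mathfrak{sl}_N$ link homology over $\mathbb Q$ using matrix factorizations. Their cobordism maps are defined up to scalars. Equivariant and coloured versions are due to Krasner, Wu and Yonezawa [Kr1, Wu1, Wu2, Yo]. On the foam side, Robert and Wagner [RW] constructed an integral, equivariant, coloured theory. Ehrig, Tubbenhauer and Wedrich [ETW] proved that it is strictly functorial. The following comparisons are known.

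* Mackaay and Vaz [MV] identify the two theories as projective functors for $N=3$, over $\mathbb Q[a,b,c]$.
* Mackaay, Stošić and Vaz [MSV] identify the rational, uncoloured homology of each link for $N\ge4$.
* Queffelec and Rose [QR], using [MY], identify the coloured homologies. Rose and Wedrich [RoW] extend this to deformed potentials, using a 2-functor from foams between upward-directed webs to complex matrix factorizations.

All these comparisons are in characteristic zero. To my knowledge, only [MV] compares the maps of arbitrary link cobordisms. Krasner [Kr2] defined an integral theory through Rasmussen's spectral sequence, but I know of no comparison of it with foams.

There are two obstacles. First, the potential should be an antiderivative of $x^N$, and none exists over $\mathbb Z$ or in characteristic dividing $N+1$. Using $x^{N+1}$ gives the unknot the homology $\mathbb Z[x]/((N+1)x^N)$. Second, the saddle morphisms have sign ambiguities; see [KR, MV, SY]. We remove both obstacles.

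### Results

Fix $N\ge2$ and a ground ring $\Bbbk$. Put
$$A=\{a_1,\dots,a_N\},\qquad S=\Bbbk[A],\qquad R=S^{\mathfrak S_N},\qquad P(x)=\prod_i(x-a_i).$$
Variables have degree 2. For a difference of alphabets $Z=X-Y$, write
$$\sum_k h_k(Z)t^k=\prod_{y\in Y}(1-yt)\Big/\prod_{x\in X}(1-xt).$$
We treat two potentials at once.

* **(I) Integral.** $\Bbbk=\mathbb Z$ and $w(Z)=h_{N+1}(Z-A)$.
* **(II) Classical.** $\Bbbk$ is a field of characteristic zero and $w(X-Y)=\sum_{x\in X}W(x)-\sum_{y\in Y}W(y)$, where $W'=P$.

Setting (II) is that of [KR, Kr1, Wu2], up to rescaling the potential. The potential (I) is not additive in $Z$, but we show that it still gives a local theory.

In Section 3 we attach a Koszul factorization $C(\Gamma)$ to every web. For a closed web it is a complex, whose homology we denote by $H(\Gamma)$. The integral complex becomes the classical one over any ring in which $P$ has an antiderivative. Let $\mathcal F$ be the Robert–Wagner functor.

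**Theorem A.** *For every closed web $\Gamma$, the $R$-module $H(\Gamma)$ is free and $C(\Gamma)$ is homotopy equivalent to it. The maps induced by the elementary morphisms of Section 5 can be multiplied by units of $\Bbbk$ so that they make $H$ a functor on foams. There is then a degree-preserving natural isomorphism $\mathcal F\cong H$.*

**Theorem B.** *Fix any labelled, oriented boundary points on a disc. Then $\Gamma\mapsto C(\Gamma)$ extends to a fully faithful graded functor $\Psi$ from the foam category of the disc to the homotopy category of matrix factorizations. For every web $\Lambda$ closing up the disc, there are isomorphisms $H(\Gamma\cup\Lambda)\cong\mathcal F(\Gamma\cup\Lambda)$ natural in $\Gamma$.*

Let $[\![D]\!]$ be the complex of web resolutions of a coloured link diagram $D$, as in [ETW].

**Theorem C.**

1. *The complexes $H[\![D]\!]$ and $\mathcal F[\![D]\!]$ are isomorphic, by isomorphisms that commute exactly with all link cobordism maps. Hence the two link homologies are naturally isomorphic as functors over $\mathbb Z[A]^{\mathfrak S_N}$, and after any base change. Any other normalization of the differentials of $H[\![D]\!]$ by units with $d^2=0$ gives an isomorphic complex.*
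2. *In setting (II), $H[\![D]\!]$ is isomorphic to the Khovanov–Rozansky–Wu complex. Under these isomorphisms, the cobordism maps defined as in [KR, §10] are nonzero scalar multiples of those in (1).*

Part (2) extends the theorem of [MV] to all $N$ and all colours, with $\mathfrak{gl}_N$ foams in place of $\mathfrak{sl}_3$ foams. Part (1) removes the restrictions "rational" and "projective". Isotopy invariance of the cobordism maps is imported from [ETW].

We check no foam relation by hand. Instead we determine $H(\Gamma)$ in codimension one over $S$. This, together with a connectivity property of colourings, forces the Robert–Wagner formula. Fixing signs in a generic deformation is an idea of Blanchet [Bl], also used in [ETW]. Complete symmetric functions of differences of alphabets appear as curvatures in [HRW].

## 2. Foams

A *web* is a planar oriented trivalent graph with edge labels in $\{1,\dots,N\}$ satisfying the flow condition. *Foams* are the singular cobordisms between webs of [RW], embedded in $\mathbb R^2\times[0,1]$. A facet labelled $k$ may be decorated by a symmetric polynomial in $k$ variables.

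Every foam is isotopic to a *movie*, that is, a composite of decorations and of the following *elementary foams* [QRSW]. Apart from isotopies, each is a product outside a small disc.

| Elementary foam | Degree |
|---|---|
| isotopy; associativity of two merges or of two splits | $0$ |
| birth or death of an $(r,s)$-digon on an edge labelled $r+s$ | $-rs$ |
| zip or unzip of parallel edges labelled $r,s$ | $rs$ |
| birth or death of a circle labelled $k$ | $-k(N-k)$ |
| saddle labelled $k$ | $k(N-k)$ |

A *colouring* $c$ assigns to each edge or facet labelled $k$ a $k$-element set of *pigments* in $\{1,\dots,N\}$. At each vertex or seam, the largest set is the disjoint union of the other two.

Let $G$ be a closed coloured foam. The facets containing $i$ form a closed oriented surface $G_i$. Those containing exactly one of $i,j$ form a closed surface $G_{ij}$. A *Kempe move* exchanges $i$ and $j$ on one component of $G_{ij}$. The Robert–Wagner evaluation of $G$ with decoration $\delta$ is $\sum_c\delta(c)\langle G,c\rangle$, where
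$$\langle G,c\rangle=(-1)^{\sum_i i\chi(G_i)/2+\sum_{i<j}\theta^+_{ij}}\prod_{i<j}(a_i-a_j)^{-\chi(G_{ij})/2}. \tag{2.1}$$
Here $\delta(c)$ is obtained by substituting the $a_i$ according to $c$. The integer $\theta^+_{ij}$ counts the oriented seam circles separating $i$ from $j$ that have positive cyclic order. The module $\mathcal F(\Gamma)$ is spanned by the foams $\emptyset\to\Gamma$, modulo the kernel of the evaluation pairing.

We use two facts from [RW, §§2–3].

**(RW1)** The term $\langle G,c\rangle$ has degree $\deg G$. If $c'$ is obtained from $c$ by a Kempe move along a component $\sigma$ of $G_{ij}$, then
$$\langle G,c'\rangle/\langle G,c\rangle\equiv(-1)^{\chi(\sigma)/2}\pmod{a_i-a_j}.$$

**(RW2)** The module $\mathcal F(\Gamma)$ is free, of rank the number of colourings of $\Gamma$. The categorified MOY relations make $\Gamma$ a summand of a sum of shifted empty webs. In particular, every linear functional on $\mathcal F(\Gamma)$ is a combination of foams $\Gamma\to\emptyset$.

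A foam between closed webs has a *height function* $f$ on the regions of its complement. It is zero at infinity and increases by the label when a facet is crossed positively. The flow condition makes it well defined. A colouring is the same as a decomposition $f=f_1+\dots+f_N$ into integer functions that vanish at infinity and increase by $0$ or $1$ across each facet: $f_i$ is the height function of the facets containing $i$.

The *canonical colouring* $c_0$ is given by
$$f_i=\lfloor (f+i-1)/N\rfloor .$$
The same definition applies to closed webs. The canonical colouring of a foam restricts to the canonical colouring of each slice.

**Lemma 2.1.** *Any two colourings of a closed foam in $\mathbb R^3$ are related by Kempe moves.*

*Proof.* For $i<j$, put $m=f_i+f_j$ and replace $(f_i,f_j)$ by $(\lfloor m/2\rfloor,\lceil m/2\rceil)$. Since $m$ increases by $0$, $1$ or $2$ across each facet, the result is a colouring. The other pigments are unchanged, so it differs from the old colouring by exchanging $i,j$ on some components of $G_{ij}$.

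Unless it changes nothing, this operation strictly decreases
$$\sum_{\text{regions}}\ \sum_l(f_l-l/N)^2.$$
We therefore reach a colouring with $0\le f_j-f_i\le1$ for all $i<j$. That colouring is $c_0$. ∎

The question of Kempe connectivity is raised in [RW, §2]. The proof above uses the embedding.

**Lemma 2.2.** *Let $U,U':\emptyset\to\Gamma$ and $V,V':\Gamma\to\emptyset$ be foams. Then*
$$\langle VU,c_0\rangle\langle V'U',c_0\rangle=\langle VU',c_0\rangle\langle V'U,c_0\rangle .$$

*Proof.* The Euler characteristics in (2.1) are additive under gluing along $\Gamma$. Fix $i<j$. The coloured web determines the vertices at which positive seam circles cross $\Gamma$ upwards, and those at which they cross downwards. Each half foam gives a bijection between these two sets. The positive circles meeting $\Gamma$ are the cycles of the composite permutation. Up to a constant, the parity of their number is given by the product of the signs of the two bijections. Hence the sign in (2.1) also satisfies the identity. ∎

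## 3. The factorizations

In both settings, $w(Z)$ is a polynomial over $R$ in $h_1(Z),h_2(Z),\dots$ without constant term. Its linear part is
$$\sum_{k=1}^{N+1}h_{N+1-k}(-A)\,h_k(Z). \tag{3.1}$$
In setting (II) this follows from Newton's identities, which say that the power sum $p_k$ equals $kh_k$ modulo products.

We allow graphs with free ends and vertices of any valence. At each vertex $v$, the incoming and the outgoing labels must have the same sum $n_v\le N$. We add bivalent vertices, called *marks*, so that every edge of a web meets a vertex.

Give each edge $e$ an alphabet $X_e$ whose size is its label. Put $R_\Gamma=R\otimes\bigotimes_e\mathrm{Sym}(X_e)$, and let $R_\partial$ be the corresponding ring for the boundary points. Let $X_v^+$ and $X_v^-$ be the total outgoing and incoming alphabets at $v$. Let $K(\Gamma)$ be the exterior algebra over $R_\Gamma$ on generators $\theta_{v,k}$, $1\le k\le n_v$, with the derivation
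$$d\theta_{v,k}=b_{v,k}:=e_k(X_v^+)-e_k(X_v^-).$$
Set $\deg\theta_{v,k}=2k-N-1$. Shift the grading by $-rs/2$ for each trivalent vertex with labels $r,s,r+s$.

Now adjoin to $R_\Gamma$ the symmetric polynomials in independent copies $\tilde X_v^\pm$ of the $X_v^\pm$. Call the resulting ring $\tilde R$. Let $\pi:\tilde R\to R_\Gamma$ remove the tildes, and put $\mathfrak a=\ker\pi$. The elements $\tilde b_{v,k}$ form a regular sequence. Let $J$ be the ideal they generate.

For $\omega\in J$ of degree $2N+2$, choose a homogeneous expansion $\omega=\sum\tilde u_{v,k}\tilde b_{v,k}$. Put $u_{v,k}=\pi(\tilde u_{v,k})$ and
$$\alpha=\sum u_{v,k}\theta_{v,k},\qquad C(\Gamma,\omega)=\bigl(K(\Gamma),\ d+\alpha\wedge\bigr).$$
This is the Koszul factorization of $\pi(\omega)$ with rows $(u_{v,k},b_{v,k})$.

**Lemma 3.1.** *Up to $R_\Gamma$-linear isomorphism, $C(\Gamma,\omega)$ depends only on the class of $\omega$ modulo $\mathfrak aJ$.*

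*Proof.* An element of $\mathfrak aJ$ has an expansion whose coefficients are killed by $\pi$. Two expansions of the same $\omega$ differ by a Koszul boundary, because the $\tilde b_{v,k}$ are regular. Thus $\alpha-\alpha'=d\beta$ for some $\beta=\sum_{r<s}\beta_{rs}\theta_r\theta_s$. Multiplication by $e^\beta=\prod_{r<s}(1+\beta_{rs}\theta_r\theta_s)$ intertwines $d+\alpha$ and $d+\alpha'$. ∎

Put $\tilde Z_\Gamma=\sum_v(\tilde X_v^+-\tilde X_v^-)$. Then $h_k(\tilde Z_\Gamma)\in J$ for $k>0$, and we define
$$C(\Gamma)=C\bigl(\Gamma,w(\tilde Z_\Gamma)\bigr).$$
Its potential is $w(Z_\partial)$, where $Z_\partial$ is the outgoing minus the incoming boundary alphabet. For example, in setting (I) an arc labelled 1 from $y$ to $x$ has the single row $(P(x),\,x-y)$. In setting (II), $w(\tilde Z_\Gamma)$ is a sum over vertices, so $C(\Gamma)$ is the usual tensor product of vertex factorizations.

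If $\Gamma$ is closed, then $h_k(\tilde Z_\Gamma)\in\mathfrak a\cap J$ for $k>0$. By Lemma 3.1, only the linear part (3.1) of the potential matters. Since $p_k\equiv kh_k$ holds over $\mathbb Z$, the integral complex becomes the classical one over every $R$-algebra in which $P$ has an antiderivative.

Morphisms of factorizations are $R_\partial$-linear, of any degree and parity, and are taken up to homotopy. We forget the parity grading on homology.

Let $p_e(x)$ be the monic polynomial with roots $X_e$. Let $\mathcal O_\Gamma$ be the quotient of $R_\Gamma$ by the following conditions at every vertex: the products of the incoming and of the outgoing $p_e$ are equal, and this product divides $P$. The ring $\mathcal O_\Gamma$ is finite over $R$.

**Lemma 3.2.** *The entries $u_{v,k},b_{v,k}$ act null-homotopically on $C(\Gamma)$, and they generate the kernel of $R_\Gamma\to\mathcal O_\Gamma$.*

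*Proof.* Contraction and multiplication by $\theta_{v,k}$ provide the homotopies. Expanding (3.1) modulo $J^2$ gives
$$u_{v,k}\equiv(-1)^{k-1}h_{N+1-k}(X_v^+-A)\quad\text{modulo the }b\text{'s}.$$
For an alphabet $X$ of size $n$, the equations $h_j(X-A)=0$ for $N-n<j\le N$ say exactly that the monic polynomial with roots $X$ divides $P$. ∎

Write $\bar\Gamma$ for the reflection of a web $\Gamma$ in the boundary of its disc, with orientations reversed.

**Lemma 3.3 (locality and duality).**

1. *For a graph $\Lambda$ outside a disc, there is a factorization $M_\Lambda$ such that $C(\Gamma\cup\Lambda)\cong C(\Gamma)\otimes_{R_\partial}M_\Lambda$ for all $\Gamma$ inside the disc. For nested discs, $M_{\Lambda\cup\Lambda'}\cong M_\Lambda\otimes M_{\Lambda'}$. These isomorphisms are linear over all edges.*
2. *Up to a shift, $\mathrm{Hom}(C(\Gamma),M)$ is the homology of $M\otimes_{R_\partial}M_{\bar\Gamma}$, naturally in $M$ and $R_\Gamma$-linearly. In particular, $\mathrm{Hom}(C(\Gamma),C(\Gamma'))\cong H(\Gamma'\cup\bar\Gamma)$ up to a shift.*

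*Proof.* (1) Put $\omega(Z)=w(Z+\tilde Z_\Lambda)-w(Z)$ and $M_\Lambda=C(\Lambda,\omega(Z_\partial))$. The expression $\omega(Z)$ is a polynomial in the $h_k(Z)$ with coefficients in $J$. So its class modulo $\mathfrak aJ$ depends only on the $h_k(Z)$ modulo $\mathfrak a$. Since $\pi(\tilde Z_\Gamma)=Z_\partial$, we have
$$w(\tilde Z_\Gamma)+\omega(Z_\partial)\equiv w(\tilde Z_\Gamma+\tilde Z_\Lambda)\pmod{\mathfrak aJ}.$$
Now apply Lemma 3.1. The same argument applies to nested discs.

(2) For $\Lambda=\bar\Gamma$ we have $\tilde Z_\Lambda=-\tilde Z_\Gamma$, so $\omega(Z_\partial)\equiv-w(\tilde Z_\Gamma)$. Hence $M_{\bar\Gamma}$ is isomorphic to the factorization with rows $(u,-b)$. Up to a shift, this is the dual of $C(\Gamma)$ over $R_\Gamma$.

It remains to pass from $R_\partial$ to $R_\Gamma$, by adjoining one polynomial variable $y$ at a time to a ring $B$. For a factorization $M$ over $B$, there is an exact sequence of graded objects
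$$0\to M[y]\to M((y^{-1}))\to\mathrm{Hom}_B(B[y],M)\to0 .$$
Apply the exact functor $\mathrm{Hom}_{B[y]}(C(\Gamma),-)$. By Lemma 3.2, some homogeneous monic polynomial in $y$ acts null-homotopically on $C(\Gamma)$. It acts invertibly on $M((y^{-1}))$, so the middle complex is acyclic. The connecting map therefore identifies the homologies of $\mathrm{Hom}_B(C(\Gamma),M)$ and $\mathrm{Hom}_{B[y]}(C(\Gamma),M[y])$, up to a shift. ∎

Put $B(\Gamma)=R_\Gamma/(b_{v,k})$. The next lemma is the familiar stabilization construction; compare [Be, RoW].

**Lemma 3.4.** *On graphs with fixed boundary and no oriented cycles, $B(\Gamma)\mapsto C(\Gamma)$ extends to an additive functor on $R_\partial$-linear maps. It sends multiplication by an element of $R_\Gamma$ to multiplication by that element.*

*Proof.* Order the vertices along the flow. At each vertex, the ring of the outgoing edges is free over $\mathrm{Sym}(X_v^+)$. Hence the $b_{v,k}$ form a regular sequence, and $K(\Gamma)$ is a free $R_\partial$-resolution of $B(\Gamma)$.

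A map $B(\Gamma)\to B(\Gamma')$ lifts to a chain map $g_0$ of resolutions. Every $d$-closed map of positive exterior degree between resolutions is $d$-exact. We can therefore solve $[d,g_{2j+2}]=-[\alpha,g_{2j}]$ successively; the right side is closed because the potentials agree. Then $g_0+g_2+\cdots$ is a morphism.

If such a morphism induces zero on $B(\Gamma)$, its lowest term is $d$-exact and can be removed by a homotopy. Repeating this shows that it is null-homotopic. So lifts are unique up to homotopy, which gives the remaining claims. ∎

By Lemmas 3.3 and 3.4, adding or removing marks does not change $C(\Gamma)$ up to homotopy equivalence.

We will also use the following fact.

$(*)$ *Over a ring of finite global dimension, an acyclic 2-periodic complex of projective modules is contractible.*

Indeed, its modules of cycles are arbitrarily high syzygies, hence projective.

## 4. Homology in codimension one

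Let $\Gamma$ be a closed web and $\mathfrak p\subset S$ a prime of height at most one. A subscript $\mathfrak p$ denotes $\otimes_RS_{\mathfrak p}$. Call $\mathfrak p$ *ordinary* if it is not of the form $(a_i-a_j)$. In setting (I), the rational primes are ordinary.

Suppose $P$ is a product of pairwise comaximal monic factors. Over a ring with connected spectrum, a monic divisor of $P$ is then uniquely a product of monic divisors of these factors, by the Chinese remainder theorem. This gives the following description of $\mathcal O_{\Gamma,\mathfrak p}$.

If $\mathfrak p$ is ordinary, then
$$\mathcal O_{\Gamma,\mathfrak p}=\prod_{\text{colourings}}S_{\mathfrak p}. \tag{4.1}$$

If $\mathfrak p=(a_i-a_j)$, put $Q(x)=(x-a_i)(x-a_j)$ and $\mathcal A=S_{\mathfrak p}[x]/(Q)$. Group the colourings into classes that agree on all pigments other than $i,j$. For each class, the edges containing exactly one of $i,j$ form disjoint circles. Then
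$$\mathcal O_{\Gamma,\mathfrak p}=\prod_{\text{classes}}\ \bigotimes_{\text{circles}}\mathcal A. \tag{4.2}$$
To see this, note that the $Q$-part of $p_e$ is $1$, or $Q$, or $x-x_e$ with $Q(x_e)=0$. Along a circle, $x_e$ is unchanged where the edge orientation is preserved. It is replaced by $a_i+a_j-x_e$ where the orientation reverses, which happens an even number of times. There are no other conditions.

**Lemma 4.1.** *Let $(B,\mathfrak m)$ be a Noetherian local ring. Consider a Koszul factorization of zero with $n$ rows $(u_s,b_s)$. Suppose the ideal $\mathfrak b$ of all its entries is generated by a regular sequence of length $n$ in $\mathfrak m$. Then its total homology is isomorphic to $B/\mathfrak b$.*

*Proof.* The vector space $E=\mathfrak b/\mathfrak m\mathfrak b$ has dimension $n$, and $\mathfrak b^2/\mathfrak m\mathfrak b^2=\mathrm{Sym}^2E$. Choose a maximal set of entries, at most one from each row, that is linearly independent in $E$. Exchanging the two entries of a row only shifts parity, so we may call the chosen entries $b_1,\dots,b_r$. Let $E'$ be their span.

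By maximality, both entries of every other row lie in $E'$. The relation $\sum u_sb_s=0$ in $\mathrm{Sym}^2E$ therefore gives
$$\sum_{s\le r}b_s\otimes u_s=0\quad\text{in }E'\otimes(E/E').$$
So every $u_s$ lies in $E'$. Hence $E'=E$ and $r=n$.

The $b_s$ thus generate $\mathfrak b$ and form a regular sequence. The cycle $\sum u_s\theta_s$ is then a Koszul boundary. As in Lemma 3.1, the factorization is isomorphic to the ordinary Koszul complex of the $b_s$. ∎

**Proposition 4.2.** *The module $H(\Gamma)_{\mathfrak p}$ is free of rank one over $\mathcal O_{\Gamma,\mathfrak p}$.*

*Proof.* Each edge leaves exactly one vertex. So the number $n=\sum_vn_v$ of rows equals the number of polynomial generators of $R_\Gamma$ over $R$.

By (4.1) and (4.2), $\mathcal O_{\Gamma,\mathfrak p}$ is finite and flat over $S_{\mathfrak p}$, and its local rings are complete intersections. It is a quotient of codimension $n$ of the regular ring $R_{\Gamma,\mathfrak p}$. Its ideal is therefore locally generated by a regular sequence of length $n$.

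By Lemmas 3.2 and 4.1, $H(\Gamma)_{\mathfrak p}$ is locally free of rank one. The ring $\mathcal O_{\Gamma,\mathfrak p}$ is semilocal, so the module is free. ∎

## 5. The elementary morphisms

Let $F:\Gamma\to\Gamma'$ be an elementary foam between closed webs. Call an $R$-linear map $H(\Gamma)\to H(\Gamma')$ *$F$-linear* if it has degree $\deg F$ and commutes with the action of all edges that meet the outside of the small disc. For an isotopy, it must commute with the action of all edges.

A colouring of $F$ is the same as a pair of colourings of $\Gamma,\Gamma'$ that agree outside the disc. At an ordinary prime, $H(\Gamma)_{\mathfrak p}$ is a sum of free rank-one modules indexed by colourings. So an $F$-linear map has one component for each colouring of $F$. Call the map *good* if all these components are isomorphisms, at every ordinary prime.

We now assign a morphism in the small disc to each elementary foam. Isotopies act by identifying the underlying graphs.

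**Associativity, digons and zips.** Apply Lemma 3.4 to the following maps.

* For associativity, use the identity of the common ring $B(\Gamma)$.
* For a digon with alphabets $X_1,X_2$, birth is the inclusion $\mathrm{Sym}(X_1\cup X_2)\to\mathrm{Sym}(X_1)\otimes\mathrm{Sym}(X_2)$. Death is the map
$$\delta\longmapsto\sum\frac{\delta(X_1',X_2')}{\prod_{x\in X_1',\,y\in X_2'}(x-y)},$$
where the sum runs over all splittings of $X_1\cup X_2$ into parts of the same two sizes.
* Unzip is the quotient map. With outgoing alphabets $X_1,X_2$ and incoming alphabets $Y_1,Y_2$, zip sends $1$ to $\prod_{x\in X_1,\,y\in Y_2}(x-y)$.

**Circles.** For a circle labelled $k$ with one mark, all the $b$'s vanish. Its complex is the Koszul complex of the regular sequence $h_{N-k+1}(X-A),\dots,h_N(X-A)$. It is therefore homotopy equivalent to the free $R$-module $H^*_{GL_N}(\mathrm{Gr}(k,N))$, shifted by $-k(N-k)$. Birth is the unit of this ring. Death is integration:
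$$\delta\longmapsto\sum_{|I|=k}\frac{\delta(A_I)}{\prod_{i\in I,\,j\notin I}(a_i-a_j)},\qquad A_I=\{a_i:i\in I\}.$$

**Saddles.** Let $M,M'$ be the factorizations of the two pairs of arcs, with one mark on each arc. By Lemma 3.3, $\mathrm{Hom}(M,M')$ is the homology of a circle. It is shifted by $2k(N-k)$, from dualizing the exterior algebra of $M$. It is thus generated over $R_\partial$ by one element $\eta$ of degree $k(N-k)$. This is the saddle morphism.

**Proposition 5.1.** *In every closed web, these morphisms induce good maps.*

*Proof.* They have the degrees listed in Section 2, and they are $F$-linear by Lemma 3.3. Fix an ordinary prime $\mathfrak p$.

Isotopies and associativity give isomorphisms. Zip followed by unzip is multiplication by $\prod_{x\in X_1,\,y\in X_2}(x-y)$, which is a unit at each colouring of the zip foam. So both components are isomorphisms.

For a digon or a circle, compose birth, a decoration over $S_{\mathfrak p}$ selecting one colouring, and death. The result is one term of the corresponding sum above, which is a unit. So again both components are isomorphisms.

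For a saddle coloured $I$, localize $R_{\partial,\mathfrak p}$ at the maximal ideal $\mathfrak m$ over $\mathfrak p$ at which all four alphabets equal $A_I$. Composition with $\eta$ gives a surjection $\mathrm{Hom}(M,M)_{\mathfrak m}\to\mathrm{Hom}(M,M')_{\mathfrak m}$. Both modules are free of rank one over $S_{\mathfrak p}$, so it is bijective. Hence $M^\vee\otimes\mathrm{Cone}(\eta)$ is acyclic at $\mathfrak m$. By $(*)$, it remains acyclic modulo $\mathfrak m$.

The differential of $M^\vee$ vanishes modulo $\mathfrak m$, by Lemma 3.2. So $\mathrm{Cone}(\eta)$ is acyclic modulo $\mathfrak m$. Lifting a contraction gives a null-homotopic automorphism of $\mathrm{Cone}(\eta)_{\mathfrak m}$. Thus $\eta$ is a homotopy equivalence at $\mathfrak m$, and it remains one after tensoring with any $M_\Lambda$. ∎

## 6. Absence of torsion

**Proposition 6.1.** *For every closed web $\Gamma$, the $R$-module $H(\Gamma)$ is projective and $C(\Gamma)\simeq H(\Gamma)$.*

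*Proof.* The second claim follows from the first: lift $H(\Gamma)$ to cycles and apply $(*)$ to the cone. It follows that projectivity of homology passes to disjoint unions. It also passes to direct sums and summands. We reduce to the empty web in three steps, using Lemmas 3.3 and 3.4.

*Step 1: reduction to label 1.* Split the middle of each edge labelled $k$ into $k$ strands labelled 1, and merge them again. The old factorization is a summand of the new one, since $\mathrm{Sym}(X)$ is a summand of $\Bbbk[X]$.

Each original vertex now lies in a tree with $n=n_v$ inputs and outputs labelled 1. Its bimodule is obtained by base change from
$$T_n=\mathbb Z[X]\otimes_{\mathrm{Sym}}\mathbb Z[Y],$$
the torus-equivariant cohomology of the flag variety. This is a summand of the Bott–Samelson bimodule of a reduced word for the longest permutation. Indeed, the Bott–Samelson resolution is birational, so pushforward splits pullback by the projection formula.

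We may therefore assume that all edges are labelled 1, and that every vertex other than a mark has two adjacent inputs and two outputs. Such a graph is the shadow of an oriented link diagram. By Lemma 3.4, a four-valent vertex may be replaced by a merge followed by a split.

*Step 2: reduction to closed braids.* We may assume the shadow is connected. By Vogel's theorem [Vo], it becomes a closed braid on the sphere after finitely many Reidemeister II moves, each creating two crossings between oppositely directed arcs. Our complex depends only on the abstract graph. So it suffices to show that the factorization $M$ of the two arcs is a summand of the factorization after such a move.

Define $\varphi$ by the following movie. Create a circle labelled 1 on the outer side of each arc, zip each circle to its arc, and perform a saddle on the two resulting edges labelled 2. The target is the web of the new shadow. Let $\psi$ be given by the reversed movie. Both have degree
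$$-2(N-1)+2+2(N-2)=0.$$

By Lemma 3.3, the degree-zero part of $\mathrm{End}(M)$ is $\Bbbk$. So $\psi\varphi$ is a scalar. Close the arcs into two circles and give them different pigments. This colouring extends uniquely over the movie of $\psi\varphi$. By Proposition 5.1, the scalar is a unit at every ordinary prime. Hence it is a unit of $\Bbbk$.

*Step 3: closed braids.* We follow the induction of Wu and Rasmussen [Wu3, Ra]. Let $B_i$ be the bimodule of a vertex on strands $i,i+1$. Over $\mathbb Z$, ignoring shifts,
$$B_iB_i\cong B_i\oplus B_i,\qquad B_iB_j\cong B_jB_i\ \ (|i-j|>1),\qquad B_iB_{i\pm1}B_i\cong T_3\oplus B_i .$$
The first two are immediate. For the third, take $B_1B_2B_1$. It is generated over its summand $T_3$ by an inner variable $z$ satisfying
$$(z-x_1)(z-x_2)=(z-y_1)(z-y_2)=0.$$
The quotient by $T_3$ is therefore a quotient of $T_3/(x_3-y_3)=B_1$. Both are projective of rank two over $\mathbb Z[X]$, so they are equal.

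On $n$ strands, every product of the $B_i$ is a summand of a sum of products containing $B_{n-1}$ at most once. To see this, apply induction on $n$ to the word between two consecutive factors $B_{n-1}$. After commuting, we meet $B_{n-1}B_{n-1}$ or $B_{n-1}B_{n-2}B_{n-1}$. The relations then reduce the number of factors $B_{n-1}$.

If $B_{n-1}$ does not occur, a circle splits off. If it occurs once, the closure contains a vertex with inputs $y,z$ and outputs $x,z$. There $b_1=x-y$ and $b_2=z(x-y)$. Replacing $\theta_2$ by $\theta_2-z\theta_1$ exhibits its factorization as that of an arc tensored with
$$R_\partial[z]\xrightarrow{\ u_2\ }R_\partial[z].$$
By the formula in Lemma 3.2 and homogeneity, $-u_2$ is monic of degree $N-1$ in $z$. So the factorization is equivalent to $N-1$ shifted arcs.

In both cases the number of strands drops, and induction finishes the proof. ∎

## 7. Proof of Theorem A

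Let $G=F_m\cdots F_1$ be an undecorated movie from $\emptyset$ to $\emptyset$. Choose any $F_s$-linear maps $g_s$. For a colouring $c$ of $G$, let $g(c)\in\mathrm{Frac}(S)$ be the composite of their components. If a decoration $\delta$ is inserted between the maps, the total composite is $\sum_c\delta(c)g(c)$.

**Proposition 7.1.** *There is $\kappa\in\Bbbk$ such that $g(c)=\kappa\langle G,c\rangle$ for every colouring $c$. If all the $g_s$ are good, then $\kappa$ is a unit.*

*Proof.* Put $\kappa(c)=g(c)/\langle G,c\rangle$. This rational function is homogeneous of degree zero. At an ordinary prime, $g(c)$ is regular and $\langle G,c\rangle$ is a unit. So $\kappa(c)$ is regular there.

Now let $\mathfrak p=(a_i-a_j)$. Fix $c$ and let $\Sigma=G_{ij}$. The movie cuts $\Sigma$ into cobordisms $\Sigma_s$. By inspection of the elementary foams, each $\Sigma_s$ consists of annuli and at most one disc or pair of pants.

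By Proposition 4.2, in each slice the summand belonging to the class of $c$ is isomorphic to a tensor product of copies of $\mathcal A$, one for each circle. As the variable of a circle, take the root $x_e$ on edges where $c$ has pigment $i$, and $a_i+a_j-x_e$ on edges where it has pigment $j$. By $F_s$-linearity, the variables of all boundary circles of one component of $\Sigma_s$ act equally on the corresponding component of $g_s$.

Make $\mathcal A$ a Frobenius algebra with the trace $1\mapsto0$, $x\mapsto1$. By Frobenius duality, maps with the property just described are the same as linear functionals on $\mathcal A^{\otimes\pi_0(\Sigma_s)}$. These form a free module of rank one, generated by the product of the traces. Since $\Sigma_s$ has genus zero, this generator is the map assigned to $\Sigma_s$ by the two-dimensional TQFT of $\mathcal A$. So our component of $g_s$ is the TQFT map of $\Sigma_s$ with some decoration.

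A colouring $c'$ obtained from $c$ by $(i,j)$-Kempe moves corresponds to a choice of root $r_\sigma\in\{a_i,a_j\}$ for each component $\sigma$ of $\Sigma$. Composing the TQFT maps gives
$$g(c')=\xi\bigl((r_\sigma)_\sigma\bigr)\prod_\sigma Q'(r_\sigma)^{-\chi(\sigma)/2}$$
for a single element $\xi\in\mathcal A^{\otimes\pi_0(\Sigma)}$.

The values of $\xi$ lie in $S_{\mathfrak p}$ and are all congruent modulo $\mathfrak p$. Also $Q'(a_i)=-Q'(a_j)=a_i-a_j$. Comparing with (2.1) and (RW1), we obtain
$$\kappa(c)\in S_{\mathfrak p},\qquad\kappa(c')\equiv\kappa(c)\pmod{\mathfrak p}.$$

Thus $\kappa(c)$ is regular at every prime of height one, so it lies in $S$. Having degree zero, it lies in $\Bbbk$. The congruences are therefore equalities, and Lemma 2.1 shows that $\kappa(c)$ is independent of $c$.

If the maps are good, $\kappa$ is a unit at every ordinary prime, hence a unit of $\Bbbk$. ∎

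**Normalization.** For each elementary foam $F$ between closed webs, let $g_F$ be the good map from Section 5. Every closed movie $G$ then has a unit $\kappa(G)$. Computing it with the canonical colouring and using Lemma 2.2 gives
$$\kappa(VU)\,\kappa(V'U')=\kappa(VU')\,\kappa(V'U). \tag{7.1}$$

Every closed web has a colouring, so by (RW2) it bounds a foam. Fix movies $U_\Gamma:\emptyset\to\Gamma$, with $U_\emptyset$ trivial. For a movie $F:\Gamma\to\Gamma'$, put
$$\lambda(F)=\frac{\kappa(VFU_\Gamma)}{\kappa(VU_{\Gamma'})},$$
where $V:\Gamma'\to\emptyset$ is any movie. By (7.1), this does not depend on $V$. It follows that $\lambda(F'F)=\lambda(F')\lambda(F)$, and that $\lambda=\kappa$ on closed movies.

Define $H(F)=\lambda(F)^{-1}g_F$ for elementary $F$, and let decorations act by multiplication. Every closed decorated movie now has exactly its Robert–Wagner evaluation.

**The isomorphism.** By (RW2), there are combinations of movies $U_r:\emptyset\to\Gamma$ and $V_r:\Gamma\to\emptyset$ that give dual bases for $\mathcal F(\Gamma)$. Then $H(V_r)H(U_s)=\delta_{rs}$. So the elements $H(U_r)(1)$ span a free direct summand of $H(\Gamma)$.

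By (RW2) and Proposition 4.2, this summand has the same rank as $H(\Gamma)$. By Proposition 6.1 it is all of $H(\Gamma)$.

In these bases, the matrices of $H(F)$ and $\mathcal F(F)$ both consist of the evaluations of the closed foams $V'_sFU_r$. They are therefore equal. Hence $H(F)$ depends only on the foam, and $U\mapsto H(U)(1)$ is a natural isomorphism $\mathcal F\to H$. With Proposition 6.1, this proves Theorem A. ∎

**Corollary 7.2 (rigidity).** *Every $F$-linear map is a $\Bbbk$-multiple of $H(F)$, and every good map is a unit multiple. In particular, a degree-preserving, edge-linear isomorphism $H(\Gamma)\cong\mathcal F(\Gamma)$ is unique up to a unit.*

*Proof.* Substitute the given map for $H(F)$ in a closed movie $VFU$ and apply Proposition 7.1. The constant obtained is the ratio of the components of the two maps at the canonical colouring. So it is independent of $U$ and $V$, and the two matrices are proportional. For the last statement, take $F$ to be the identity. ∎

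## 8. Proof of Theorem B

In the foam category of a disc, a combination of foams is zero if it induces zero in every closure. Bending identifies the morphisms $\Gamma\to\Gamma'$ with $\mathcal F(\Gamma'\cup\bar\Gamma)$, up to a shift [ETW, §2]. Explicitly, one applies the morphism to the bent identity foam in $\mathcal F(\Gamma\cup\bar\Gamma)$. These modules are nonzero, so any two webs with the same boundary are joined by a movie.

Section 5 and Lemma 3.3 assign a morphism $m_G$ to each decorated movie $G$ in the disc. For each closure $\Lambda$, choose degree-preserving, edge-linear isomorphisms
$$\Phi_{\Gamma,\Lambda}:H\bigl(C(\Gamma)\otimes M_\Lambda\bigr)\to\mathcal F(\Gamma\cup\Lambda).$$
By Corollary 7.2, they carry $m_G\otimes1$ to $\varepsilon(G,\Lambda)\,\mathcal F(G\cup\Lambda)$. Here $\varepsilon(G,\Lambda)$ is a unit, multiplicative in $G$ and independent of decorations.

**Claim.** *If $G:\Gamma\to\Gamma$, then $\varepsilon(G,\Lambda)$ is independent of $\Lambda$.*

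Fix a closure $\Lambda_0$ and work over $\mathrm{Frac}(S)$. Restrict the canonical colouring of $G\cup\Lambda_0$ to $G$. Decorate every slice of $G$ by the idempotent selecting this colouring. The same idempotent $e$ occurs at both ends.

By Lemma 3.3 and Proposition 4.2, $e\,\mathrm{End}(C(\Gamma))\,e$ is one-dimensional. Hence $m_G=\mu e$ for a scalar $\mu$. By bending and Theorem A, likewise $G=\nu e$ in the foam category. We have $\nu\ne0$, because a suitably decorated closure of $G$ evaluates to a single term (2.1).

On the disc, the height functions for $\Lambda$ and $\Lambda_0$ differ by a constant. So the two canonical colourings differ there by a cyclic permutation of the pigments. The colouring selected by $e$ therefore extends over $\Gamma\cup\Lambda$, and $e$ acts nontrivially in this closure. Hence $\varepsilon(G,\Lambda)=\mu/\nu$, which proves the claim.

Rescale the elementary morphisms so that $\varepsilon(-,\Lambda_0)=1$. By the claim, each $\varepsilon(-,\Lambda)$ is then trivial on loops. So it has the form $\varepsilon(G,\Lambda)=t(\Gamma')/t(\Gamma)$ for $G:\Gamma\to\Gamma'$. Absorbing $t$ into the $\Phi_{\Gamma,\Lambda}$ makes every $\varepsilon$ equal to 1.

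By Lemma 3.3(2), a morphism out of $C(\Gamma)$ that induces zero in the closure $\bar\Gamma$ is zero. Thus a combination of movies vanishes as a morphism of factorizations exactly when it vanishes as a foam. So $\Psi(G)=m_G$ is well defined and faithful, and $\Phi_{\Gamma,\Lambda}$ is natural in $\Gamma$.

For fullness, apply a morphism $C(\Gamma)\to C(\Gamma')$ to the bent identity foam, using $\Phi$. This gives a map
$$\mathrm{Hom}(C(\Gamma),C(\Gamma'))\to\mathcal F(\Gamma'\cup\bar\Gamma)$$
whose composite with $\Psi$ is the bending isomorphism. So $\Psi$ is split injective on morphisms. By Lemma 3.3 and Theorem A, its source and target are free of the same finite rank. Hence it is bijective. ∎

## 9. Proof of Theorem C

We use the following from [ETW, §§3–4].

The resolutions in $[\![D]\!]$ are indexed by the lattice points of a box, with one coordinate for each crossing. Each edge of the box carries a foam supported near that crossing. The colourings of this foam are determined by their restrictions to its two ends.

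Link cobordisms induce chain maps built from foams. Their homotopy classes are invariant under isotopy in $\mathbb R^3\times[0,1]$ [ETW, Theorem 4.5], also over $\mathbb Z$, as explained there. The local homotopy equivalence for a Reidemeister move is unique up to homotopy and a unit [ETW, Lemma 4.6].

**Proof of (1).** Apply the natural isomorphism of Theorem A to $[\![D]\!]$ and to the cobordism chain maps. Since $C(\Gamma)\simeq H(\Gamma)$, taking the homology of a web commutes with every base change. This proves the statements about functors.

For the last statement, consider a composite of differential foams or elementary foams supported in disjoint discs. Its colourings are determined by its two ends. Its component at the canonical colouring is thus a product of nonzero components, so
$$\text{every such composite induces a nonzero map.} \tag{9.1}$$
Suppose the differentials are multiplied by units and still square to zero. By (9.1), the two products of units around each square of the box agree. The units form a 1-cocycle on the box, hence a coboundary. Rescaling the summands therefore gives an isomorphism of complexes. By (9.1) again, this rescaling is unique up to one overall unit.

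**Proof of (2).** We use the same resolutions and grading conventions on both sides. The classical complex is obtained by tensoring the complexes of the crossings and taking the homology of each term. Each differential at a crossing is an even morphism spanning the one-dimensional space of morphisms of lowest degree [KR, Wu1, Wu2]. By Theorem B, it is a nonzero multiple of the image under $\Psi$ of the foam differential.

Corollary 7.2 and the cocycle argument now give an isomorphism $\Phi_D$ from the classical complex to $\mathcal F[\![D]\!]$. It preserves each resolution and is edge-linear there. With these properties it is unique up to a scalar.

Consider an elementary link cobordism $D\to D'$ that replaces a tangle $T$ in a disc by $T'$. Its classical map is a local map $g$ tensored with the identity outside. For a Morse move, $g$ is a nonzero morphism of lowest degree. For a Reidemeister move, it is a homotopy equivalence of tangle complexes.

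The cocycle argument identifies the two tangle complexes with $\Psi[\![T]\!]$ and $\Psi[\![T']\!]$. Let $\rho$ be the foam map of the move. Then $g$ is homotopic to a nonzero multiple of $\Psi(\rho)$. For Morse moves this follows from Section 5. For Reidemeister moves it follows from Theorem B and the uniqueness recalled above.

For each resolution $\Lambda$ outside the disc, take the isomorphisms $\Phi_{\Gamma,\Lambda}$ of Theorem B. They intertwine $\Psi(\rho)$ with $\rho$, and they intertwine the inner differentials. They carry an outer differential $\Lambda\to\Lambda'$ to a nonzero scalar $\lambda(\Gamma)$ times the foam differential.

Outer differentials commute with all inner elementary morphisms. By (9.1), $\lambda(\Gamma)$ is therefore independent of $\Gamma$. These scalars form a cocycle on the outer box. We remove them by rescaling $\Phi_{\Gamma,\Lambda}$ by factors that depend only on $\Lambda$.

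We now have isomorphisms of complexes for both $D$ and $D'$ that still intertwine $\Psi(\rho)$ and $\rho$. By uniqueness, they are scalar multiples of $\Phi_D$ and $\Phi_{D'}$. So the classical map and the foam map agree up to a nonzero scalar for each elementary cobordism, and hence for every cobordism. ∎

Setting $a_1=\dots=a_N=0$ gives the same conclusion for the original functor of [KR], whose elementary maps are characterized up to scalars in the same way.
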